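\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ux}{{\underline x}}
\newcommand{\uy}{{\underline y}}
\newcommand{\up}{{\underline p}}
\newcommand{\uq}{{\underline q}}

\title{A short proof of the inverse limit stability of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a $C^1$-endomorphism satisfying axiom A and the strong transversality condition is $C^1$-inverse limit stable, whatever its critical set. This theorem is due to Berger and Rovella for attractor-repeller endomorphisms and to Berger and Kocsard in general. We define the conjugacy by one equation which is symmetric in the two orbits that it matches. A single contraction then yields its existence, injectivity, surjectivity and continuity. The only result from dynamics that we assume is the local stable manifold theorem.
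\end{abstract}

\section{Introduction}

A non-invertible map can be compared with its perturbations through its space of full orbits, called its \emph{inverse limit}. The map is \emph{inverse limit stable} when the shift on this space is unchanged by $C^1$-small perturbations, up to a conjugacy which moves orbits only slightly.

For a diffeomorphism this is structural stability. Robbin \cite{Robbin} and Robinson \cite{Robinson} derived it from axiom A and strong transversality, and Ma\~n\'e \cite{Mane87} proved the converse. For Anosov endomorphisms, inverse limit stability was obtained by Ma\~n\'e--Pugh \cite{MP}, Przytycki \cite{Prz} and Quandt \cite{Quandt}.

Berger and Rovella \cite{BR} formulated strong transversality for endomorphisms with critical points. Their main theorem is that it implies inverse limit stability for attractor-repeller endomorphisms. They stratify the inverse limit by laminations, build the conjugacy on a fundamental domain, and then check continuity and surjectivity. Berger and Kocsard \cite{BK} removed the attractor-repeller assumption. Following Robbin and Robinson, they invert the linearized equation by means of compatible plane fields constructed along a filtration. Injectivity comes from a Lipschitz estimate, and surjectivity is taken from \cite{BR}.

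We prove the general theorem without laminations, plane fields, filtrations or spectral decomposition. Two observations replace them. Let $L$ be the linearization of the equation $x_{n+1}=f(x_n)$, and let $L^*$ be its formal adjoint.
\begin{itemize}
\item Strong transversality makes $L^*$ injective on bounded sequences. By compactness and a summation by parts, $LL^*$ is then uniformly invertible.
\item The range of $L^*$ can serve as a normal space to the set of orbits. We match an orbit of $f$ with an orbit of its perturbation when the chord joining them is normal \emph{at its midpoint}. This rule is symmetric, so the statement which produces the conjugacy also produces its inverse.
\end{itemize}

Several ingredients are borrowed. The link between strong transversality and bounded orbits of covectors goes back to Ma\~n\'e \cite{Mane77}. Coupling a linear system with its adjoint, so as to get a monotone quadratic form, is a device from the theory of dichotomies \cite{MSK}. Selecting a solution in the range of $L^*$ is the principle of least squares shadowing, studied for hyperbolic attractors in \cite{Wang}. Solving for a conjugacy by contraction is Moser's method \cite{Moser}, and replacing $Df$ by a smooth approximation is Robinson's \cite{Robinson}. What we add is the symmetric equation and the way it combines these ideas. For comparison, Tikhomirov \cite{Tikh} recently constructed semiconjugacies in both directions, in Banach spaces, by continuous selection; there the lack of a canonical choice is the obstacle to making them mutually inverse.

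\section{Statement of the main results}

Let $M$ be a compact smooth manifold without boundary, embedded in some $\R^d$, and let $f\in C^1(M,M)$. We write $|\cdot|$ for the Euclidean norm, and $\ell^\infty$ for the space of bounded sequences $v=(v_n)_{n\in\Z}$ in $\R^d$, with the norm $\|v\|=\sup_n|v_n|$.

The \emph{inverse limit} of $f$ is
\[M_F=\{\ux\in M^\Z:\ x_{n+1}=f(x_n)\ \text{for all } n\}.\]
It always carries the product topology, for which it is compact and metrizable. We denote the shift by $F$ and put $\pi_0(\ux)=x_0$. For another map $g$ we write $M_G$ and $G$.

\begin{defi}
The map $f$ is \emph{$C^1$-inverse limit stable} if, for every $\epsilon>0$ and every $g$ sufficiently $C^1$-close to $f$, there is a homeomorphism $h:M_F\to M_G$ such that $h\circ F=G\circ h$ and $\|h(\ux)-\ux\|\le\epsilon$ for all $\ux\in M_F$.
\end{defi}

As $h$ commutes with the shift, the last requirement is the same as closeness of $h$ to the inclusion $M_F\hookrightarrow M^\Z$ for the product topology.

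The map $f$ satisfies \emph{axiom A} if its nonwandering set $\Omega_f$ is the closure of the set of periodic points and is hyperbolic. Hyperbolic means that there is a continuous subbundle $E^s$ of $TM|\Omega_f$ with $Tf(E^s)\subset E^s$, that the induced map $[Tf]$ on $TM/E^s$ is invertible on each fiber, and that $Tf^N|E^s$ and $([Tf]^N)^{-1}$ have norm less than $1$ for some $N$. We put $\Omega_F=\Omega_f^\Z\cap M_F$. For $q\in\Omega_f$ and $\up\in\Omega_F$, let
\begin{align*}
W^s_\epsilon(q)&=\{z\in M:\ |f^n(z)-f^n(q)|<\epsilon\ \text{for all } n\ge0\},\\
W^u_\epsilon(\up)&=\{\ux\in M_F:\ |x_n-p_n|<\epsilon\ \text{for all } n\le0\}.
\end{align*}

A \emph{tangent orbit} over $\ux\in M_F$ is a sequence $v_n\in T_{x_n}M$ with $v_{n+1}=Tf(v_n)$. Let $E^u_k(\ux)$ be the space of the vectors $v_k$ which belong to a tangent orbit tending to $0$ as $n\to-\infty$. Let $E^s_k(\ux)$ be the space of the vectors of $T_{x_k}M$ whose forward iterates tend to $0$. Note that $Tf(E^u_k(\ux))=E^u_{k+1}(\ux)$.

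The following classical theorem is needed even to state the transversality condition. It is the Hadamard--Perron theorem along the orbits of $\Omega_F$, and it does not require $Tf$ to be invertible; see \cite[\S15]{Ruelle} and \cite[\S5]{HPS}.

\begin{theo}[Local stable and unstable manifolds]\label{smt}
If $f$ satisfies axiom A, there are $c>0$ and $\lambda\in(0,1)$ such that the following holds for all small $\epsilon$, all $q\in\Omega_f$ and all $\up\in\Omega_F$.
\begin{itemize}
\item[$(i)$] $W^s_\epsilon(q)$ is a $C^1$-submanifold, whose tangent space at $z$ is $\{v:T_zf^n(v)\to0\}$; for $z=q$ this is $E^s(q)$. Any two of its points satisfy $|f^n(z)-f^n(z')|\le c\lambda^n|z-z'|$ for $n\ge0$.
\item[$(ii)$] $\pi_0$ maps $W^u_\epsilon(\up)$ injectively onto a $C^1$-submanifold, whose tangent space at $\pi_0(\ux)$ is $E^u_0(\ux)$. Any $\ux,\uy\in W^u_\epsilon(\up)$ satisfy $|x_{-n}-y_{-n}|\le c\lambda^n|x_0-y_0|$ for $n\ge0$.
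\item[$(iii)$] $E^u_k(\up)\oplus E^s_k(\up)=T_{p_k}M$ for every $k$.
\end{itemize}
\end{theo}

\begin{defi}
An axiom A map satisfies the \emph{strong transversality condition} if, for some small $\epsilon$, the restriction of $f^k$ to $\pi_0(W^u_\epsilon(\up))$ is transverse to $W^s_\epsilon(q)$ for all $k\ge0$, $\up\in\Omega_F$ and $q\in\Omega_f$. By Theorem \ref{smt}, this reads:
\begin{equation}\tag{$T$}
\ux\in W^u_\epsilon(\up),\quad x_k\in W^s_\epsilon(q)\quad\Longrightarrow\quad E^u_k(\ux)+E^s_k(\ux)=T_{x_k}M.
\end{equation}
\end{defi}

In \cite{BR} the local manifolds are defined with non-strict inequalities and with a convergence requirement. By Theorem \ref{smt}, each version contains the other one for a smaller $\epsilon$, so this makes no difference.

Here is the main theorem.

\begin{theo}[\cite{BR}, \cite{BK}]\label{main}
If $f\in C^1(M,M)$ satisfies axiom A and the strong transversality condition, then $f$ is $C^1$-inverse limit stable.
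\end{theo}

The other result of \cite{BR} is a partial converse. We include a proof in Section \ref{secconv} for completeness; it is not used for Theorem \ref{main}.

\begin{theo}[{\cite[Theorem 2.3]{BR}}]\label{conv}
If $f\in C^1(M,M)$ satisfies axiom A and is $C^1$-inverse limit stable, then it satisfies the strong transversality condition.
\end{theo}

\subsection{Applications of Theorem \ref{main}}

\begin{exem}[Attractor-repeller endomorphisms]
These are the axiom A maps whose nonwandering set is the union of an attractor and a repeller. For them, Theorem \ref{main} is \cite[Theorem 2.5]{BR}. They include the hyperbolic rational functions and the Anosov endomorphisms, with or without critical points.
\end{exem}

\begin{exem}[Diffeomorphisms]
If $f$ is a diffeomorphism, so are its perturbations $g$, and $\pi_0$ identifies both $M_F$ and $M_G$ with $M$. Section \ref{secmain} is therefore also a proof of the Robbin--Robinson structural stability theorem.
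\end{exem}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{The linearized orbit equation}

Let $V$ be the closed $\rho$-neighborhood of $M$ in $\R^d$, with $\rho\in(0,1)$ so small that a neighborhood of $V$ has a smooth retraction $r$ onto $M$. We extend every $g\in C^1(M,M)$ to $V$ as $g\circ r$, and keep the name $g$. The derivative $Dg(z)$ is now a $d\times d$ matrix, with image in $T_{g(z)}M$. The extension takes its values in $M$, so its full orbits are exactly the elements of $M_G$. The $C^1$-topology is given by
\[\|g-f\|_{C^1}=\sup_{z\in V}\max\big(|g(z)-f(z)|,\ \|Dg(z)-Df(z)\|\big).\]

A sequence $\ux\in M^\Z$ defines two operators on $\ell^\infty$, bounded uniformly in $\ux$:
\[(L_\ux v)_{n+1}=v_{n+1}-Df(x_n)v_n,\qquad (L_\ux^*w)_n=w_n-Df(x_n)^\top w_{n+1}.\]
It is a \emph{$\delta$-pseudo-orbit} if $|f(x_n)-x_{n+1}|\le\delta$ for all $n$. We consider the following condition on a compact set $K\subset M$:
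\begin{equation}\tag{$*$}
L^*_\ux\ \text{is injective on $\ell^\infty$ for every } \ux\in K^\Z\cap M_F.
\end{equation}

The next lemma is proved in Section \ref{seclin}, using nothing but the above definitions.

\begin{lemm}\label{lin}
If $K$ satisfies $(*)$, there are $\delta_0,C>0$ such that, for every $\delta_0$-pseudo-orbit $\ux$ in $K$, the operator $L_\ux L_\ux^*$ is invertible and its inverse has norm at most $C$.
\end{lemm}

\subsection{Symmetric shadowing}

\begin{prop}\label{shadow}
Let $K$ satisfy $(*)$. There is a polynomial map $A$ from $\R^d$ to the $d\times d$ matrices such that, for every small $\epsilon>0$, some $\delta>0$ has the following property. If $\|g-f\|_{C^1}\le\delta$ and $\ux$ is a $\delta$-pseudo-orbit of $f$ in $K$, then exactly one pair $(\uy,w)\in M_G\times\ell^\infty$ satisfies
\begin{equation}\tag{$S$}
\|\uy-\ux\|\le\epsilon,\quad \|w\|\le\epsilon,\quad
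y_n-x_n=w_n-A\Big(\frac{x_n+y_n}2\Big)^{\!\top}w_{n+1}\quad(n\in\Z).
\end{equation}
\end{prop}

\begin{proof}
Give $\ell^\infty\times\ell^\infty$ the maximum norm. For a $\delta_0$-pseudo-orbit $\ux$ in $K$, put
\[P(v,w)=(L_\ux v,\ v-L_\ux^*w).\]
The equation $P(v,w)=(a,b)$ amounts to $L_\ux L_\ux^*w=a-L_\ux b$ and $v=b+L_\ux^*w$. By Lemma \ref{lin}, $P$ is invertible, and $\|P^{-1}\|\le1/(4\kappa)$ for some $\kappa>0$ independent of $\ux$.

By the Weierstrass theorem, choose $A$ with $\|A-Df\|\le\kappa$ on $M$. Let $\Lambda$ be a Lipschitz constant of $A$ on $V$. Let $\epsilon\le\rho$ be so small that $\Lambda\epsilon\le\kappa$, and that $\|Df(z')-Df(z)\|\le\kappa$ whenever $z\in M$ and $|z'-z|\le\epsilon$. Put $\delta=\min(\delta_0,\kappa\epsilon)$.

Let $g$ and $\ux$ be as in the statement. On the closed $\epsilon$-ball $B$ of $\ell^\infty\times\ell^\infty$, define $R(v,w)=(a,b)$ by
\begin{align*}
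a_{n+1}&=g(x_n+v_n)-x_{n+1}-Df(x_n)v_n,\\
b_n&=\big(Df(x_n)-A(x_n+v_n/2)\big)^{\!\top}w_{n+1}.
\end{align*}
Write $\uy=\ux+v$. The first component of the equation $P(v,w)=R(v,w)$ says that $y_{n+1}=g(y_n)$ for all $n$. The second one is the equation in $(S)$. So the pairs we are looking for correspond to the fixed points of $P^{-1}R$ in $B$.

The map $R$ is $2\kappa$-Lipschitz on $B$. For $a$, this follows from the mean value inequality, since $\|Dg(z)-Df(x_n)\|\le2\kappa$ when $|z-x_n|\le\epsilon$. For $b$, we have
\[\|b-b'\|\le\Big(\kappa+\frac{\Lambda\epsilon}2\Big)\|w-w'\|+\frac{\Lambda\epsilon}2\,\|v-v'\|.\]
Moreover $\|R(0,0)\|\le2\delta\le2\kappa\epsilon$. Thus $P^{-1}R$ is $\frac12$-Lipschitz and moves the origin by at most $\epsilon/2$. It is a contraction of $B$ into itself, and it has exactly one fixed point.
\end{proof}

\subsection{Conjugacy}

\begin{prop}\label{criterion}
If $M$ satisfies $(*)$, then $f$ is $C^1$-inverse limit stable.
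\end{prop}

\begin{proof}
Take $A$, $\epsilon$ and $\delta$ as in Proposition \ref{shadow} with $K=M$, and let $\|g-f\|_{C^1}\le\delta$. Let $\Gamma$ be the set of pairs $(\ux,\uy)\in M_F\times M_G$ which satisfy $(S)$ for some $w$.

By the proposition, every $\ux\in M_F$ occurs in exactly one pair of $\Gamma$. Conversely, every $\uy\in M_G$ is a $\delta$-pseudo-orbit of $f$. We apply the proposition to this pseudo-orbit, with $f$ itself in the role of $g$. Since $(S)$ is invariant under
\[(\ux,\uy,w)\mapsto(\uy,\ux,-w),\]
we find that $\uy$ occurs in exactly one pair of $\Gamma$. So $\Gamma$ is the graph of a bijection $h:M_F\to M_G$, and $\|h(\ux)-\ux\|\le\epsilon$.

The triples $(\ux,\uy,w)$ satisfying $(S)$ form a shift-invariant subset of
\[M_F\times M_G\times\{u\in\R^d:|u|\le\epsilon\}^\Z,\]
which is closed for the product topology, hence compact. Its projection $\Gamma$ is therefore shift-invariant and compact. Invariance gives $h\circ F=G\circ h$. The two projections of $\Gamma$ onto $M_F$ and $M_G$ are continuous bijections between compact metric spaces, so $h$ is a homeomorphism.
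\end{proof}

\subsection{Axiom A and strong transversality imply $(*)$}

\begin{lemm}\label{dual}
Let $\ux\in M_F$. If $E^u_k(\ux)+E^s_k(\ux)=T_{x_k}M$ for arbitrarily large $k$, then $L^*_\ux$ is injective.
\end{lemm}

\begin{proof}
Let $w\in\ell^\infty$ satisfy $w_n=Df(x_n)^\top w_{n+1}$ for all $n$. If $v_{n+1}=Tf(v_n)$, then $\langle w_{n+1},v_{n+1}\rangle=\langle w_n,v_n\rangle$. As $w$ is bounded, it follows that $w_k$ is orthogonal to $E^u_k(\ux)$ and to $E^s_k(\ux)$. For $k$ as in the statement, $w_k$ is then orthogonal to $T_{x_k}M$, which contains the image of $Df(x_{k-1})$. Hence $w_{k-1}=0$, and so $w_n=0$ for all $n<k$. Since $k$ is arbitrarily large, $w=0$.
\end{proof}

To apply $(T)$ to an arbitrary orbit, we need each of its two ends to follow an orbit of $\Omega_F$. For diffeomorphisms this is classical \cite{HPPS}. Here it comes from Proposition \ref{shadow}, used as a closing lemma.

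\begin{lemm}\label{phase}
Let $f$ satisfy axiom A. For all $\ux\in M_F$ and $\epsilon>0$, there are $N\ge1$ and $\up,\uq\in\Omega_F$ such that $|x_n-p_n|<\epsilon$ for $n\le-N$ and $|x_n-q_n|<\epsilon$ for $n\ge N$.
\end{lemm}

\begin{proof}
We may assume that $\epsilon$ is small. By Theorem \ref{smt}$(iii)$ and Lemma \ref{dual}, the set $\Omega_f$ satisfies $(*)$. Let $\delta$ be given by Proposition \ref{shadow} for $K=\Omega_f$ and $\epsilon/3$, and take $g=f$. As $(S)$ is shift-invariant and its solution is unique, every periodic $\delta$-pseudo-orbit in $\Omega_f$ is $\epsilon/3$-close to a periodic orbit. The latter belongs to $\Omega_F$.

The accumulation points of $(x_n)$ as $n\to\pm\infty$ are nonwandering, so there are periodic points $z_n$ with $|z_n-x_n|\to0$ as $|n|\to\infty$. Choose $N$ such that
\[|z_n-x_n|\le\epsilon/3\quad\text{and}\quad|f(z_n)-z_{n+1}|\le\delta\qquad\text{for }|n|\ge N.\]
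Each of these steps from $z_n$ to $z_{n+1}$ can be reversed. Indeed, if $a$ and $b$ are the periods of $z_{n+1}$ and $z_n$, then
\[z_{n+1},\ f(z_{n+1}),\ \dots,\ f^{a-1}(z_{n+1}),\ f(z_n),\ \dots,\ f^b(z_n)=z_n\]
is a finite $\delta$-pseudo-orbit in $\Omega_f$. So, for every $k>N$, the segment $(z_n)_{N\le n\le k}$ extends to a periodic $\delta$-pseudo-orbit in $\Omega_f$. This gives $\uq^k\in\Omega_F$ with $|q^k_n-x_n|\le2\epsilon/3$ for $N\le n\le k$. We take for $\uq$ an accumulation point of $(\uq^k)_k$ in the compact set $\Omega_F$. The segments $(z_n)_{-k\le n\le-N}$ give $\up$ in the same way.
\end{proof}

Now let $f$ satisfy axiom A and $(T)$, and let $\ux\in M_F$. Apply Lemma \ref{phase} with the $\epsilon$ of $(T)$. For every $k\ge N$,
\[F^{-k}(\ux)\in W^u_\epsilon\big(F^{-k}(\up)\big)\qquad\text{and}\qquad x_k\in W^s_\epsilon(q_k).\]
Condition $(T)$, for the orbit $F^{-k}(\ux)$ at time $2k$, gives $E^u_k(\ux)+E^s_k(\ux)=T_{x_k}M$. By Lemma \ref{dual}, $M$ satisfies $(*)$. Theorem \ref{main} now follows from Proposition \ref{criterion}.

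\subsection{Proof of Lemma \ref{lin}}\label{seclin}

Put $H_\ux=L_\ux L^*_\ux$. We first find $\delta_0,C>0$ such that
\begin{equation}\label{apriori}
\|w\|\le C\,\|(H_\ux+s)w\|
\end{equation}
for all $w\in\ell^\infty$, all $s\ge0$ and all $\delta_0$-pseudo-orbits $\ux$ in $K$.

Suppose that there are no such constants. Then for every $k\ge1$ there are a $\frac1k$-pseudo-orbit $\ux^k$ in $K$, a number $s_k\ge0$ and a sequence $w^k$ such that $\|w^k\|=1$ and $\|(H_{\ux^k}+s_k)w^k\|<1/k$. The $s_k$ are bounded, because the operators $H_\ux$ are uniformly bounded. After shifting indices, we may assume that $|w^k_0|\ge1/2$. Take a subsequence along which $s_k$ and all the coordinates of $\ux^k$ and $w^k$ converge. Each coordinate of $H_\ux w$ depends continuously on finitely many coordinates of $\ux$ and $w$. So the limit consists of an orbit $\ux\in K^\Z\cap M_F$, a number $s\ge0$ and a nonzero $w\in\ell^\infty$ with $(H_\ux+s)w=0$.

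Put $v=L^*_\ux w$, so that $L_\ux v=-sw$. In coordinates,
\[w_n=v_n+Df(x_n)^\top w_{n+1},\qquad Df(x_n)v_n=v_{n+1}+sw_{n+1}.\]
The bounded sequence $Q_n=\langle v_n,w_n\rangle$ thus satisfies
\[Q_n-Q_{n+1}=|v_n|^2+s|w_{n+1}|^2\ge|v_n|^2.\]
Summing over $n$ gives $\sum|v_n|^2<\infty$. Hence $v_n$, and with it $Q_n$, tends to $0$ at both ends. Being monotone, $(Q_n)$ vanishes identically, and so $v=0$. This says that $L_\ux^*w=0$, which contradicts $(*)$ and proves (\ref{apriori}).

If $H_\ux+s$ is invertible for some $s\ge0$, its inverse has norm at most $C$ by (\ref{apriori}). The Neumann series then shows that $H_\ux+s'$ is invertible for $|s'-s|<1/C$. Starting from some $s>\|H_\ux\|$, we reach $s=0$ in finitely many steps. This proves Lemma \ref{lin} and completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{conv}}\label{secconv}

We use the dimension count of \cite[\S3]{BR}. We carry it out near a single orbit, which avoids the reduction to periodic points.

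Suppose that $(T)$ fails for some small $\epsilon$ and some $\ux,\up,q,k$. By Theorem \ref{smt}$(iii)$, $\ux\notin\Omega_F$. As $f(\Omega_f)\subset\Omega_f$, we have $x_n\notin\Omega_f$ for all sufficiently negative $n$. If $x_k\notin\Omega_f$, put $j=k$. Otherwise let $j\le k$ be the first time at which $x_j\in\Omega_f$, and replace $q$ by $x_j$; the sum $E^u_j(\ux)+E^s_j(\ux)$ is still a proper subspace, since $[Tf]$ is invertible over $\Omega_f$. Moving the origin of time backwards, for both $\ux$ and $\up$, we may assume that $j\ge1$. Put
\[W^u=\pi_0(W^u_\epsilon(\up)),\qquad W^s=W^s_\epsilon(q),\qquad e=\dim W^u-\operatorname{codim}W^s.\]
Then $x_0,\dots,x_{j-1}$ are wandering, $x_j\in W^s$, and $f^j|W^u$ is not transverse to $W^s$ at $x_0$.

Choose $C^1$-charts centered at $x_0,\dots,x_j$, such that $W^u$ is linear in the first one and $W^s$ is linear in the last one. A wandering point of the orbit is neither repeated nor accumulated by it. So we can fix $\eta>0$ with the following properties, where $0\le n<j$ and $B_n$ is the closed $2\eta$-ball of $M$ around $x_n$:
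\begin{itemize}
\item $|x_m-x_n|>4\eta$ for every integer $m\ne n$;
\item $B_n$ and $f(B_n)$ lie in the charts at $x_n$ and $x_{n+1}$;
\item $|x_{-m}-p_{-m}|<\epsilon-\eta$ and $|x_{j+m}-f^m(q)|<\epsilon-\eta$ for all $m\ge0$.
\end{itemize}
Let $g$ be equal to $f$ off $\bigcup B_n$, and put $Z_g=\{\uy\in M_G:\|\uy-\ux\|<\eta\}$. An orbit $\uy\in Z_g$ avoids these balls before time $0$ and from time $j$ on. Hence $y_0\in W^u$ and $y_j\in W^s$, and $\pi_0$ is injective on $Z_g$ by Theorem \ref{smt}$(ii)$. We construct two such maps $g$, both arbitrarily $C^1$-close to $f$.

Let $g_1$ coincide near each $x_n$, $0\le n<j$, with the linear part of $f$ in the charts. Near $x_0$, the map $g_1^j|W^u$ is linear and not transverse to $W^s$. So it sends into $W^s$ a disk $D\ni x_0$ of dimension greater than $e$. If $D$ is small, the estimates of Theorem \ref{smt} show that every $a\in D$ is the $0$-coordinate of a $g_1$-orbit $\uy(a)$, continuous in $a$, with $\|\uy(a)-\ux\|<\eta/3$.

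Let $g_2$ be $C^\infty$, in the charts, on the open $\eta$-ball around each $x_n$, $0\le n<j$. On the last of these balls, add to $g_2$ a small constant, cut off inside $B_{j-1}$. By Sard's theorem, the constant can be chosen so that $g_2^j$ is transverse to $W^s$ on
\[\{a\in W^u:\ |g_2^n(a)-x_n|<\eta\ \text{for } 0\le n<j\}.\]
Then $\pi_0(Z_{g_2})$ lies in a manifold of dimension $e$, which is empty if $e<0$.

By stability, we can take $g_1$ and $g_2$ so close to $f$ that there are conjugacies $h_i:M_F\to M_{G_i}$ moving orbits by at most $\eta/3$. Then $a\mapsto\pi_0\circ h_2\circ h_1^{-1}(\uy(a))$ is a continuous injection of $D$ into $\pi_0(Z_{g_2})$. As $D$ is nonempty and $\dim D>e$, this contradicts the invariance of domain.\qed

\end{document}
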